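\documentclass[a4paper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\def\FF{{\bf F}}
\def\VV{{\mathcal V}}
\def\PP{{\mathcal P}}
\def\polylog{\operatorname{polylog}}
\def\tr{\operatorname{tr}}
\def\EE{\operatorname{\mathbb E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rt}{\varnothing}

\begin{document}
\title{A Non-Interactive Streaming Proof for the Distinct Elements Problem from a Short Quantum Key}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting the distinct elements of a data stream exactly ($F_0$) takes space $\Omega(m)$, where $m$ is the size of the universe. An untrusted prover can help, but if he sends only one message, then space or communication is $\Omega(\sqrt m)$. Klauck and Prakash reached polylogarithmic cost with $\log m$ rounds of interaction, and expected that no constant number of rounds would do.

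We show that one classical message is enough if the verifier first hands the prover a short quantum key. The key is made before the stream begins, and from then on the verifier is an ordinary classical streaming algorithm. For streams of polynomial length we verify $F_0$ with $O(\log^6 m)$ bits of space and communication and $O(\log^4 m\log\log m)$ qubits. Soundness is unconditional, and the honest prover runs in quasilinear quantum time. More generally, every function computable in polylogarithmic space, including $F_\infty$ and all of NC, can be verified in this way at polylogarithmic cost.

If a proof of length $m^\epsilon$ is allowed, $O(\log m)$ qubits suffice for $F_0$. This is optimal up to a constant factor: with $Q$ qubits and any amount of classical setup, the proof length $h$ and the space $v$ satisfy $4^Q(h+Q+1)v=\Omega(m)$.
\end{abstract}

\section{Introduction}
Since the work of Alon, Matias and Szegedy \cite{AMS}, the frequency moments have been the standard test for models of streaming computation. The number $F_0$ of distinct elements in a stream over a universe of size $m$ can be approximated in logarithmic space, while its exact value needs space $\Omega(m)$. A client who wants the exact value can leave the computation to a server that sees the same stream. If the server (the prover) is not trusted, the client (the verifier) must be able to check the answer against a small sketch of the data.

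The cost of this check depends strongly on the amount of interaction. Suppose that the prover sends a single message of $h$ bits and the verifier has $v$ bits of space. This is the online Merlin-Arthur model, and there $F_0$ requires $hv=\Omega(m)$ \cite{CCMT}. With many rounds, polylogarithmic cost is possible \cite{GKR,CTY,CMT}, but every round adds a network delay. Klauck and Prakash \cite{KP} brought the number of rounds for $F_0$ down to $\log m$. They asked for a similar protocol for the maximum frequency $F_\infty$, and they discussed whether a constant number of rounds could suffice.

We show that quantum information removes the interaction altogether, for $F_0$, for $F_\infty$, and for every function computable in polylogarithmic space. The verifier prepares polylogarithmically many qubits in a simple state, sends them to the prover, and remembers a classical description of what he sent. These qubits do not depend on the stream. After the stream has ended, the prover measures them and sends one short classical proof. No computational assumption is made. With a classical key of any length in place of the qubits, the cost is $\Omega(\sqrt m)$.

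This changes the model, and it does not settle the two classical lower bound problems raised in \cite{KP}: the Arthur-Merlin communication complexity of Disjointness, and online Merlin-Arthur bounds above $\sqrt m$.

\subsection{Previous Work}
In this subsection the length $n$ of the stream is $\Theta(m)$. With a single message, $F_0$ can be verified at cost $O(m^{2/3}\log m)$; see \cite{CCMT,Ghosh}. Gur and Raz \cite{GR} obtain $\widetilde O(\sqrt m)$ when the parties share a random string in advance. Polylogarithmic cost is achieved by protocols built on the sum-check protocol \cite{LFKN}. The general protocol of Goldwasser, Kalai and Rothblum \cite{GKR} can be run by a streaming verifier \cite{CTY,CMT}. For $F_0$ it takes about $\log^2 m$ rounds, against $\log m$ in \cite{KP}.

Chakrabarti et al.\ \cite{CCMTV} studied classical protocols with few messages in which the verifier's questions do not depend on the stream. Their bounds for Disjointness show that $F_0$ costs $\Omega(m^{1/2})$ with two messages and $\Omega(m^{1/3})$ with three. A recent preprint \cite{RPP} announces that Inner Product is hard for randomized PP protocols. This would exclude classical protocols for $F_0$ with polylogarithmic cost and any constant number of rounds. We do not use it. Under cryptographic assumptions, interaction can be removed at the price of soundness against efficient provers only \cite{KR,CKLR}.

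In the quantum setting, Watrous \cite{Wat03} and Kitaev and Watrous \cite{KW} showed that interactive proofs can be reduced to three quantum messages. Wood \cite{Wood} gives a round collapse for quantum proofs of proximity. Raz \cite{Raz} showed how a verifier who holds a quantum low degree extension can retrieve one of its values with two messages. Quantum keys followed by classical proofs were used by Morimae and Yamakawa \cite{MY} for zero knowledge.

\subsection{Previous Results and Our Techniques}
A sum-check protocol is a walk down a tree. Every node has a true value. At each node the prover sends a message that assigns values to the node and to all of its children, and the verifier moves to a random child. A message that is wrong about the node is wrong about almost all children. At a leaf the verifier knows the true value from his sketch. The rounds serve one purpose, which is to keep the prover from knowing the child when he chooses the message.

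Our verifier does not walk. He picks a random node $w$ and \emph{guesses} its value $c$. The prover must either confirm the guess, with a message at the parent of $w$, or refute it, with a message at $w$ itself. Classically this proves nothing, since the prover can tailor his message to the guess. The verifier therefore sometimes sends the guess in superposition with a blank question, with a secret relative sign. The honest prover measures only which message is called for, and can then report the sign by a Hadamard measurement. A prover who reports the sign correctly must give each relevant message with nearly the same probability for the guess and for the blank question. His answers to the blank questions then form one consistent strategy, and the usual soundness argument applies to it.

Only correct guesses are useful in the analysis. We therefore hash the values down to $O(r)$ possibilities, where $r$ is the depth of the tree. One test then catches a false claim with probability $\Omega(1/r^3)$, and the tests can be repeated in parallel. The verifier needs the stream only for the value of a leaf that he chose himself, in advance, and for this reason a classical sketch is enough.

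Several ingredients come from earlier work. Checking one random round of sum-check against a second source of answers is the idea of the two-prover protocols of Cai, Condon and Lipton \cite{CCL} and of Ito, Kobayashi and Matsumoto \cite{IKM}. Asking two questions in superposition goes back to Kerenidis and de Wolf \cite{KdW} and Wehner \cite{Wehner}. The sign test is the equation test of Brakerski et al.\ \cite{BCMVV}, and we use it as a certificate of deletion in the spirit of Broadbent and Islam \cite{BI}. Applied to Shen's form of Shamir's protocol \cite{Shen}, our argument also gives two-message quantum proofs for PSPACE. That consequence is not our subject, and we claim no priority for it.

Table~\ref{tab} compares the protocols for $F_0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c c c c c}
\hline\hline
Paper & Space & Communication & Qubits & Interaction\\
\hline
\cite{CCMT,Ghosh} & $m^{2/3}\log m$ & $m^{2/3}\log m$ & 0 & 1 message\\
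\cite{GR} & $\widetilde O(\sqrt m)$ & $\widetilde O(\sqrt m)$ & 0 & key, 1 message\\
\cite{CMT} & $\log^2 m$ & $\log^3 m$ & 0 & $\log^2 m$ rounds\\
\cite{KP} & $\log^2 m\log\log m$ & $\log^4 m(\log\log m)^2$ & 0 & $\log m$ rounds\\
This work & $\log^3 m$ & $m^\epsilon$ & $\log m$ & key, 1 message\\
This work & $\log^6 m$ & $\log^6 m$ & $\log^4 m\log\log m$ & key, 1 message\\
\hline
\end{tabular}
\caption{Protocols for exact $F_0$ with $n=\Theta(m)$. Constant factors are omitted, and $\epsilon>0$ is any constant.}
\label{tab}
\end{table}

\section{Preliminaries}
\subsection{Data Streaming Model}
The input is a stream $\sigma=\langle a_1,\ldots,a_n\rangle$ with $a_i\in[m]$. The parameters $n$ and $m$ are known to the verifier $\VV$ and the prover $\PP$. As usual, the stream is arbitrary but does not depend on the verifier's coins. Logarithms are to base 2.

\begin{definition}\label{def:keyed}
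A $(Q,h,v)$ \emph{keyed protocol} for a function $f$ has three steps.
\begin{enumerate}
\item $\VV$ draws a classical secret $\tau$. It determines a string $\kappa$ and a state $\psi_\tau$ of $Q$ qubits. The pair $(\kappa,\psi_\tau)$ is the \emph{key}, and is sent to $\PP$.
\item $\VV$ reads the stream once.
\item $\PP$ sends one classical message of at most $h$ bits. $\VV$ reads it once, and outputs a value or $\bot$.
\end{enumerate}
In steps 2 and 3, $\VV$ is classical and has $v$ bits of memory, including whatever he remembers of $\tau$. For every stream, the honest prover makes $\VV$ output $f(\sigma)$ with probability at least $1-\epsilon_c$, and no prover makes $\VV$ output something outside $\{f(\sigma),\bot\}$ with probability more than $\epsilon_s$. Unless stated otherwise, $\epsilon_c,\epsilon_s\le 1/3$.
\end{definition}

A cheating prover may know the whole stream before he touches the key. The key may therefore also be sent after the stream. This gives a protocol with one round, in which the prover need not store qubits while the stream passes. Alternatively, the parties can start from a shared purification of the key, of which $\VV$ measures his half to obtain $\tau$. Then $\VV$ sends nothing at all.

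\subsection{Quantum Measurements}
For a fixed stream and a fixed $\kappa$, any strategy of the prover is a measurement. It is given by matrices $M_a\succeq0$ with $\sum_aM_a=I$, and it produces the answer $a$ on the state $\psi$ with probability $\tr(M_a\psi)$. We need two standard facts.

\begin{fact}[{\cite[Section 3.1.2]{WatBook}}]\label{fact:dual}
For finitely many matrices $A_a\succeq0$, the maximum of $\sum_a\tr(M_aA_a)$ over all measurements equals the minimum of $\tr Y$ over all Hermitian $Y$ with $Y\succeq A_a$ for every $a$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.3]{Tropp}}]\label{fact:hoeff}
Let $X_1,\ldots,X_T$ be independent copies of a random $d\times d$ matrix $X$ with $0\preceq X\preceq I$. Then, in operator norm,
$\Pr\left[\|\frac1T\sum_iX_i-\EE X\|\ge\Delta\right]\le 2d\,e^{-T\Delta^2/8}$.
\end{fact}

For distinct $x,y\in\{0,1\}^\ell$ and a bit $\theta$, write
\[
\ket{x,y;\theta}=\frac{\ket x+(-1)^\theta\ket y}{\sqrt2}.
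\]
This state can be prepared with one Hadamard gate and $O(\ell)$ CNOT and Pauli gates. Measuring all its qubits in the Hadamard basis gives $s\in\{0,1\}^\ell$ with amplitude proportional to $(-1)^{s\cdot x}+(-1)^{\theta+s\cdot y}$. So the outcome always satisfies
\begin{equation}\label{eq:had}
s\cdot(x\oplus y)=\theta \pmod 2 .
\end{equation}

\section{Our Result}
We first describe the interactive protocols that we can make non-interactive. Let $H$ be a finite set of \emph{challenges}, $|H|\ge2$. The \emph{nodes} are the strings over $H$ of length at most $r$. The empty string $\rt$ is the root, the strings of length $r$ are the leaves, and all other nodes, including the root, are \emph{inner}. The children of an inner node $u$ are the nodes $u\rho$ with $\rho\in H$.

Each inner node $u$ has a finite set of \emph{messages}, and a message includes the name of its node. A message $g$ at $u$ assigns a value $g[u]$ to $u$ and a value $g[u\rho]$ to each child. None of this depends on the stream. The stream determines a \emph{true value} $t(w)$ for each node $w$ and an \emph{honest message} $g_u$ at each inner node $u$. A message $g$ at $u$ is \emph{false} if $g[u]\ne t(u)$.

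\begin{definition}\label{def:tree}
These data form a \emph{claim tree} of depth $r$ and error $\delta$ for the function $t(\rt)$ if the following hold for every stream and every inner node $u$.
\begin{enumerate}
\item[(a)] $g_u$ assigns the true values to $u$ and to all its children.
\item[(b)] A false message at $u$ assigns the true value to at most a $\delta$ fraction of the children of $u$.
\end{enumerate}
The tree is \emph{checkable in space $v_0$} if this space suffices for two tasks: computing $t(w)$ in one pass over the stream, for a leaf $w$ given in advance, and computing $g[w]$ in one pass over a message $g$, for a given node $w$ to which $g$ assigns a value.
\end{definition}

We begin by making the values easy to guess.

\begin{lemma}\label{lem:hash}
Consider a claim tree of depth $r$ with $b$-bit values and error at most $1/(4r)$. By appending $O(\log(2br))$ bits to each challenge, we obtain a claim tree for the same function, of depth $r$ and error at most $1/(2r)$, in which all values outside the root lie in a set $\Sigma$ of size $q\le16r$.
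\end{lemma}
\begin{proof}
Let $q$ be the power of two in $[8r,16r)$, and let $k$ be least with $2^k\ge bq$. For $\alpha,\beta\in\FF_{2^k}$, hash $x\in\{0,1\}^b$ to the first $\log q$ bits of $\beta\sum_ix_i\alpha^{i-1}$. For two different strings the sums agree with probability at most $b/2^k\le1/q$. If the sums differ, the hashes agree with probability $1/q$. So the collision probability is at most $2/q\le1/(4r)$.

Append a pair $(\alpha,\beta)$ to each challenge. At every node other than the root, replace the true value and all assigned values by their hashes under the last pair in the name of that node. Property (a) is preserved. A message that is false in the new tree is false in the old one. It is right about a random new child only if it is right about the old child or the fresh hash collides. This has probability at most $1/(4r)+1/(4r)$.
\end{proof}

\noindent\textbf{The basic test.} Fix a tree as produced by Lemma~\ref{lem:hash}, with challenge set $H$ and error $\delta\le1/(2r)$. There are two kinds of \emph{cards}. A \emph{guess} is a pair $(w,c)$ with $w\ne\rt$ and $c\in\Sigma$. A \emph{blank} is a pair $(u,*)$ with $u$ inner. We encode the cards as distinct strings of $\ell$ bits. We say that a message $g$
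\begin{itemize}
\item \emph{confirms} $(w,c)$ if it is a message at the parent of $w$ and $g[w]=c$;
\item \emph{refutes} $(w,c)$ if it is a message at $w$ and $g[w]\ne c$.
\end{itemize}

The verifier chooses uniformly at random a level $j\in[r]$, a node $w\in H^j$, a value $c\in\Sigma$, a bit $\theta$, and one of the three tests below. Put $y=(w,c)$. The prover receives $\ell$ qubits. He answers with a pair $(g,s)$, where $g$ is a message or $\bot$, and $s\in\{0,1\}^\ell$.
\begin{description}
\item[Plain test.] Send $\ket y$. Accept if and only if $g$ confirms $y$, or $g$ refutes $y$, or $w$ is a leaf and $c\ne t(w)$.
\item[Upper test.] Let $x$ be the blank of the parent of $w$, and send $\ket{x,y;\theta}$. Reject if and only if $g$ confirms $y$ and (\ref{eq:had}) fails.
\item[Lower test.] If $w$ is a leaf, send $\ket y$ and accept. Otherwise let $x=(w,*)$, and send $\ket{x,y;\theta}$. Reject if and only if $g$ refutes $y$ and (\ref{eq:had}) fails.
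\end{description}
The state sent does not depend on the stream. The verifier's decision depends on it only through $t(w)$, for a leaf $w$ that he chose beforehand.

The honest prover sorts the cards into classes. He sets $C(u,*)=u$ and
\[
C(w,c)=\begin{cases}
\text{the parent of }w & \text{if } c=t(w),\\
w & \text{if } c\ne t(w) \text{ and $w$ is inner},\\
\bot & \text{if } c\ne t(w) \text{ and $w$ is a leaf}.
\end{cases}
\]
He computes $C$ reversibly into a fresh register, uncomputes his workspace, and measures that register. If the outcome is a node $u$, he sets $g=g_u$, and otherwise $g=\bot$. He then measures the $\ell$ qubits in the Hadamard basis to obtain $s$.

\begin{lemma}\label{lem:complete}
The honest prover passes the basic test with probability 1.
\end{lemma}
\begin{proof}
By property (a), $g_u$ confirms or refutes a guess $y$ exactly when $C(y)=u$. If $C(y)=\bot$, then $y$ is a wrong guess at a leaf. So the plain test accepts.

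In the other two tests write $x=(u,*)$. The test can reject only if the answer is $g_u$ and $g_u$ confirms or refutes $y$. Then $C(y)=u=C(x)$. The measurement of $C$ has therefore left $\ket{x,y;\theta}$ unchanged, and (\ref{eq:had}) holds.
\end{proof}

Now fix an arbitrary strategy $\{M_{g,s}\}$. For a set $G$ of messages and a card $x$, let
\[
\Pr[G\mid x]=\sum_{g\in G}\sum_s\langle x|M_{g,s}|x\rangle
\]
be the probability that the prover answers with a message in $G$ when he is given $\ket x$. This is well defined for blanks too, although the verifier never sends a blank alone.

\begin{lemma}\label{lem:erase}
Let $x\ne y$ be cards, and give the prover $\ket{x,y;\theta}$ with $\theta$ uniform. Let $\varepsilon$ be the probability that $g\in G$ and (\ref{eq:had}) fails. Then
\[
\bigl|\Pr[G\mid x]-\Pr[G\mid y]\bigr|\le4\sqrt\varepsilon .
\]
\end{lemma}
\begin{proof}
Consider the vectors
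\[
\xi=\bigoplus_{g\in G,\,s}M_{g,s}^{1/2}\ket x,\qquad
\zeta=\bigoplus_{g\in G,\,s}(-1)^{s\cdot(x\oplus y)}M_{g,s}^{1/2}\ket y .
\]
Then $\|\xi\|^2=\Pr[G\mid x]\le1$ and $\|\zeta\|^2=\Pr[G\mid y]\le1$. For a given $s$, equation (\ref{eq:had}) fails for exactly one value of $\theta$. This value has probability $1/2$, and its state is $(\ket x-(-1)^{s\cdot(x\oplus y)}\ket y)/\sqrt2$. Hence $\varepsilon=\frac14\|\xi-\zeta\|^2$, and
$\bigl|\|\xi\|^2-\|\zeta\|^2\bigr|\le2\|\xi-\zeta\|=4\sqrt\varepsilon$.
\end{proof}

Call an answer $(g,s)$ \emph{dishonest-compatible} unless $g$ is a message at the root with $g[\rt]=t(\rt)$. A prover who has announced a wrong result will be confined to such answers.

\begin{lemma}\label{lem:sound}
A prover who gives only dishonest-compatible answers is rejected by the basic test with probability at least $1/(400\,qr^2)$.
\end{lemma}
\begin{proof}
For an inner node $u$ and a message $g$ at $u$, put $\pi_u(g)=\Pr[\{g\}\mid(u,*)]$. These weights sum to at most 1 for each $u$. For an inner node $u$ and a child $w$ of $u$, define
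\[
\lambda(u)=\sum_{g\text{ false at }u}\pi_u(g),\qquad
\gamma(w)=\sum_{g\text{ at }u:\ g[w]=t(w)}\pi_u(g).
\]
Put $\lambda(w)=0$ for leaves.

Fix $w\ne\rt$ and consider the correct guess $y=(w,t(w))$. Let $\varepsilon_0(w)$, $\varepsilon_1(w)$ and $\varepsilon_2(w)$ be the rejection probabilities of the plain, upper and lower test with this guess. Let $G_1$ be the set of messages that confirm $y$, and $G_2$ the set of messages that refute it. Since the guess is correct, the plain test gives
\[
\Pr[G_1\mid y]+\Pr[G_2\mid y]=1-\varepsilon_0(w).
\]
Lemma~\ref{lem:erase}, applied to the upper test, gives $\Pr[G_1\mid y]\le\gamma(w)+4\sqrt{\varepsilon_1(w)}$. The set $G_2$ consists of the false messages at $w$, so the lower test gives $\Pr[G_2\mid y]\le\lambda(w)+4\sqrt{\varepsilon_2(w)}$. This last bound also holds at a leaf, where $G_2$ is empty. Write $\varepsilon(w)=\varepsilon_0(w)+\varepsilon_1(w)+\varepsilon_2(w)$. Using $\varepsilon_0\le\sqrt{\varepsilon_0}$ and Cauchy-Schwarz, we obtain
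\begin{equation}\label{eq:cover}
\gamma(w)+\lambda(w)\ge1-\sqrt{33\,\varepsilon(w)} .
\end{equation}

Next we average over the children of an inner node $u$. The messages at $u$ that are not false have total weight at most $1-\lambda(u)$. By property (b), the false ones contribute at most $\delta$ to the average of $\gamma$. At the root, only false messages have positive weight. Thus
\begin{equation}\label{eq:step}
\EE_\rho\gamma(u\rho)\le1-\lambda(u)+\delta\quad(u\ne\rt),\qquad \EE_\rho\gamma(\rho)\le\delta .
\end{equation}

For $j\in[r]$, let $\lambda_j$ and $\bar\varepsilon_j$ be the averages of $\lambda(w)$ and $\varepsilon(w)$ over $w\in H^j$, and put $\lambda_0=1$. From (\ref{eq:cover}), (\ref{eq:step}) and the concavity of the square root,
\[
\lambda_j\ge\lambda_{j-1}-\delta-\sqrt{33\,\bar\varepsilon_j}\qquad(j=1,\ldots,r).
\]
Since $\lambda_r=0$ and $r\delta\le1/2$, summing gives
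\[
\frac12\le\sum_{j=1}^r\sqrt{33\,\bar\varepsilon_j}\le\Bigl(33\,r\sum_{j=1}^r\bar\varepsilon_j\Bigr)^{1/2}.
\]
So $\sum_j\bar\varepsilon_j\ge1/(132r)$. The verifier picks a given level, a given test and the correct guess with probability $1/(3qr)$. He therefore rejects with probability at least $1/(396\,qr^2)$.
\end{proof}

\noindent\textbf{The full protocol.} The key consists of $K$ independent copies of the basic test. During the stream, $\VV$ computes $t(w)$ for every chosen node $w$ that is a leaf. The prover sends a result $z$, followed by one answer for each copy. $\VV$ outputs $z$ if all $K$ tests accept and every answer that is a message $g$ at the root has $g[\rt]=z$. Otherwise he outputs $\bot$. By Lemma~\ref{lem:complete}, the honest prover always succeeds.

A cheating prover may measure all copies jointly, and may choose $z$ afterwards. To bound his success, consider one copy with secret $\tau$. For each answer $a$ put
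\[
A_a=\EE_\tau\bigl[\,\mathbf 1[\text{the test $\tau$ accepts }a]\;\psi_\tau\bigr]\succeq0 .
\]
By Lemma~\ref{lem:sound} and Fact~\ref{fact:dual}, there is a matrix $Y$ with $\tr Y\le1-1/(400\,qr^2)$ and $Y\succeq A_a$ for every dishonest-compatible $a$. If $\VV$ outputs some $z\ne t(\rt)$, then all $K$ answers are dishonest-compatible. For such answers, $A_{a_1}\otimes\cdots\otimes A_{a_K}\preceq Y^{\otimes K}$. So for any measurement $\{M_{z,a_1,\ldots,a_K}\}$, the probability of a wrong output is at most
\[
\sum_{z,a_1,\ldots,a_K}\tr\bigl(M_{z,a_1,\ldots,a_K}Y^{\otimes K}\bigr)=(\tr Y)^K\le\exp\Bigl(-\frac{K}{6400\,r^3}\Bigr).
\]

\noindent\textbf{Analysis of space and communication.} Let $H$ now denote the challenge set before Lemma~\ref{lem:hash}. A card has $\ell=O(r\log(|H|br))$ bits, and the secret of one copy has $O(\ell)$ bits. Hashing lengthens a message only in the name of its node. The verifier stores the secrets, computes at most $K$ leaf values, and checks the answers one at a time. We have proved the following.

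\begin{theorem}\label{thm:main}
Let $f$ have a claim tree of depth $r$ and error at most $1/(4r)$, with challenge set $H$, $b$-bit values and $\mu$-bit messages, that is checkable in space $v_0$. For $0<\epsilon\le1/3$, put $K=\lceil6400\,r^3\ln(1/\epsilon)\rceil$ and $\ell=r\log(|H|br)$. Then $f$ has a keyed protocol with $\epsilon_c=0$, $\epsilon_s\le\epsilon$ and
\[
Q=O(K\ell),\qquad h=O(b+K(\mu+\ell)),\qquad v=O(K(v_0+\ell+b)).
\]
The honest prover evaluates $t$ in superposition $O(K)$ times and computes $K$ honest messages.
\end{theorem}

\noindent\textbf{Computing $F_0$ exactly.} Assume $n\le m^{O(1)}$. As in \cite{GR,KP}, we replace the OR over the positions of the stream by a random polynomial of low degree. We use the construction from isolation \cite{VV,ABFR}, which works over any field.

Let $k=\lceil\log n\rceil+1$, and take a pairwise independent hash function from $[n]$ to $\{0,1\}^k$. For each $j\in[k]$, form the set of positions whose hash begins with $j$ zeros. Let $T\subseteq[n]$ be nonempty and put $j=\lceil\log|T|\rceil+1$. The $j$-th set meets $T$ in exactly one position with probability at least
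\[
|T|2^{-j}\bigl(1-|T|2^{-j}\bigr)\ge1/8 .
\]
Repeat this with $\lceil8\ln(6m)\rceil$ independent hash functions, and call the resulting sets $S_1,\ldots,S_L$. Then $L=O(\log^2m)$. With probability at least $5/6$, every symbol that occurs in the stream occurs exactly once within some $S_l$. The $O(\log^2m)$ bits that describe the hash functions form the classical part $\kappa$ of the key.

Choose $1\le r\le\lceil\log m\rceil$. Put $B=\lceil m^{1/r}\rceil$ and $D=L(B-1)$, and let $p$ be the least prime above $\max\{m,4rD\}$. Identify $[m]$ with a subset of the grid $\{0,\ldots,B-1\}^r\subseteq\FF_p^r$. Let $\chi_a$ be the polynomial of degree less than $B$ in each variable that is 1 at $a$ and 0 elsewhere on the grid. Define
\[
Y_l(X)=\sum_{i\in S_l}\chi_{a_i}(X),\qquad P(X)=1-\prod_{l=1}^L\bigl(1-Y_l(X)\bigr).
\]
At a grid point $a$, we have $P(a)=0$ if $a$ does not occur, and $P(a)=1$ if $a$ occurs exactly once within some $S_l$. So with probability at least $5/6$, the sum of $P$ over the grid is $F_0$. Since $p>m$, no information is lost modulo $p$.

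The sum-check protocol for $P$ is a claim tree. Take $H=\{0,\ldots,4rD-1\}\subseteq\FF_p$, and for $u\in H^j$ put
\[
t(u)=\sum_{x\in\{0,\ldots,B-1\}^{r-j}}P(u,x).
\]
The messages at an inner node $u$ are the univariate polynomials $g$ of degree at most $D$, with
\[
g[u]=\sum_{x=0}^{B-1}g(x),\qquad g[u\rho]=g(\rho).
\]
The honest message is $g_u(X)=\sum_xP(u,X,x)$, where $x$ ranges over the remaining grid coordinates. A false message differs from $g_u$, so the two agree on at most $D$ challenges. The error is therefore at most $1/(4r)$.

For a leaf $w$, the verifier maintains $Y_1(w),\ldots,Y_L(w)$ during the stream and obtains $t(w)=P(w)$ at the end. He evaluates a message while reading its coefficients. Hence
\[
b=O(\log m),\quad v_0=O(\log^3m),\quad \mu=O(m^{1/r}\log^3m),\quad \ell=O(\log m+r\log\log m).
\]
We apply Theorem~\ref{thm:main} with $\epsilon=1/6$, for each fixed $\kappa$.

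\medskip
\noindent\textbf{Running times.} Let $r=\lceil\log m\rceil$, so that $B=2$. For each symbol $a_i$ and each chosen leaf $w$, the verifier computes $\chi_{a_i}(w)$ and adds it to at most $L$ counters. This takes time $\polylog(m)$.

The prover keeps the tables of the $Y_l$ on the grid, which also takes time $\polylog(m)$ per symbol. Substituting one challenge halves each table, so the true values along a path are computed by a fixed arithmetic circuit of size $O(Lm)$. It follows that the class $C$ has a reversible circuit of size $m\polylog(m)$. An honest message is interpolated from $D+1$ such evaluations. Altogether we obtain the following.

\begin{theorem}\label{thm:F0}
Let $n\le m^{O(1)}$ and $1\le r\le\lceil\log m\rceil$. There is a keyed protocol that computes $F_0$ exactly, with $\epsilon_c\le1/6$, $\epsilon_s\le1/3$, $|\kappa|=O(\log^2m)$ and
\[
Q=O\bigl(r^3(\log m+r\log\log m)\bigr),\qquad h=O(r^3m^{1/r}\log^3m),\qquad v=O(r^3\log^3m).
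\]
For constant $r$ it uses $O(\log m)$ qubits. For $r=\lceil\log m\rceil$ it has $h,v=O(\log^6m)$ and $Q=O(\log^4m\log\log m)$. In that case both parties spend time $\polylog(m)$ per symbol, and the prover produces the proof in quantum time $m\polylog(m)$.
\end{theorem}

\noindent\textbf{Other functions.} View the stream as a string of $N$ bits. In Appendix~\ref{app} we check that the protocol of \cite{GKR} is a claim tree, which gives the next theorem.

\begin{theorem}\label{thm:all}
Let $f$ have output length $\polylog(N)$ and be computable in space $\polylog(N)$ with unrestricted read access to the input. Then $f$ has a keyed protocol with $\epsilon_c=0$, empty $\kappa$, and $Q,h,v=\polylog(N)$. If $f$ is in logspace-uniform NC, the honest prover runs in quantum polynomial time.
\end{theorem}

This covers $F_\infty$ and each fixed frequency moment, also in streams with deletions, as well as triangle counting, connectivity and matrix rank. The key and the sketch depend only on size parameters of the computation. Within these bounds, the function can be chosen after the stream has passed.

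\medskip
\noindent\textbf{The qubits are necessary.} Our last theorem allows $\kappa$ to have any length and to be correlated with the verifier's memory in any way. For $Q=0$ it is essentially the two-message bound of \cite{CCMTV}, and the proof extends their sampling argument.

\begin{theorem}\label{thm:lower}
For $n\ge m$, every $(Q,h,v)$ keyed protocol for $F_0$ satisfies
\[
4^Q(h+Q+1)\,v=\Omega(m).
\]
In particular, if $h,v\le m^{1/2-\epsilon}$ for a constant $\epsilon>0$, then $Q=\Omega(\log m)$.
\end{theorem}
\begin{proof}
Let $k=\lfloor m/2\rfloor$. In the Index problem, Alice has $x\in\{0,1\}^k$, Bob has $i\in[k]$, and Bob must find $x_i$ from one message of Alice. This needs $\Omega(k)$ bits for any constant success probability above $1/2$, even with public coins \cite{KNR,Nayak}. Let Alice's part of the stream consist of the symbols $2j-x_j$ for $j\in[k]$. Bob's part consists of $n-k$ copies of $2i-1$. Then $F_0=k$ if $x_i=1$, and $F_0=k+1$ otherwise.

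For a proof $a$, let $X_a$ be the matrix $\psi_\tau$ times the probability that $\VV$ outputs $k$ on reading $a$, given his memory at the end of the stream. This is a random matrix with $0\preceq X_a\preceq I$. Put
\[
\omega_\kappa=\max_{\{M_a\}}\sum_a\tr\bigl(M_a\,\EE[X_a\mid\kappa]\bigr).
\]
The best probability with which a prover can make $\VV$ output $k$ is $\EE_\kappa\omega_\kappa$. It is at least $2/3$ if $x_i=1$, and at most $1/3$ otherwise.

With public coins, Alice and Bob draw $\kappa$, and then $T$ independent secrets conditioned on $\kappa$. Alice runs the $T$ verifiers on her part of the stream and sends their memories, which is $Tv$ bits. Bob completes the runs. He now has $T$ independent samples of each $X_a$, conditioned on $\kappa$.

There are fewer than $2^{h+1}$ proofs. By Fact~\ref{fact:hoeff}, $T=O(4^Q(h+Q+1))$ samples put all empirical means within $2^{-Q}/20$ of their expectations, with probability at least $19/20$. Bob computes the maximum $\hat\omega$ for the empirical means. Since $\sum_a\tr M_a=2^Q$, in that event $|\hat\omega-\omega_\kappa|\le1/20$. He outputs 1 with probability $\min\{1,\hat\omega\}$, and is correct with probability at least $2/3-1/10>1/2$. Hence $Tv=\Omega(k)$.
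\end{proof}

\section{Conclusions and Open Problems}
A short quantum key lets a classical streaming verifier check exact $F_0$, and every function computable in polylogarithmic space, from one classical message of polylogarithmic length. For $F_0$, $\Theta(\log m)$ qubits are necessary and sufficient to beat the $\sqrt m$ bound by a polynomial factor.

Theorem~\ref{thm:F0} reaches polylogarithmic proof length only with about $\log^4m$ qubits. Do $O(\log m)$ qubits suffice there too? The loss comes from the $O(r^3)$ repetitions, and a basic test with constant soundness would nearly close the gap. Our keys can be used only once. It would also be useful to know how many adaptively chosen queries a single sketch can support when a fresh key is sent for each of them.

Finally, the classical problems of \cite{KP} named in the introduction remain. Theorem~\ref{thm:all} places one restriction on their solution. Disjointness has a one-message protocol of polylogarithmic cost when Merlin shares entanglement with the verifier. A superpolylogarithmic lower bound on its Arthur-Merlin complexity must therefore use the fact that Arthur's question is classical.

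\appendix
\section{The protocol of \cite{GKR} as a claim tree}\label{app}
We prove Theorem~\ref{thm:all}. It suffices to treat one output bit. For $k$ bits we run $k$ protocols with independent keys, each with soundness error $1/(3k)$.

A Boolean function computable in space $\polylog(N)$ has circuits of depth $\polylog(N)$ and size $2^{\polylog(N)}$ whose wiring can be computed in space $\polylog(N)$ \cite{Borodin}. We may assume that the circuit has layers $0,\ldots,d$, each with $2^s$ gates indexed by $\{0,1\}^s$, where $d,s=\polylog(N)$ and $s\ge2$. Layer $d$ holds the input, padded with zeros. Every other gate is the NAND of two gates in the next layer, and the output is gate $0^s$ of layer 0. For a function in logspace-uniform NC we can take $s=O(\log N)$.

Put $r=d(2s+1)$. Let $\FF$ be a field of characteristic two with $4rs\le|\FF|<8rs$, and let $H=\FF$. Let $W_i$ be the multilinear extension of the values in layer $i$. Let $\omega_i(z,x,y)$ be the multilinear extension of the predicate that $x$ and $y$ are the left and right inputs of gate $z$ in layer $i$. For all $z\in\FF^s$,
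\begin{equation}\label{eq:gkr}
W_i(z)=\sum_{x,y\in\{0,1\}^s}\omega_i(z,x,y)\bigl(1-W_{i+1}(x)W_{i+1}(y)\bigr),
\end{equation}
because both sides are multilinear in $z$ and agree on $\{0,1\}^s$.

The tree consists of phases $i=0,\ldots,d-1$, each of $2s+1$ levels. A node at the start of phase $i$ determines a point $z\in\FF^s$, and its true value is $W_i(z)$. At the root, $z=0^s$.

The first $2s$ levels of a phase are the sum-check for (\ref{eq:gkr}). The true value of a node is the sum in which the first variables of $(x,y)$ are replaced by the challenges of this phase so far. A message is a polynomial $g$ of degree at most 2. It assigns $g(0)+g(1)$ to the node and $g(\rho)$ to the child $\rho$. The honest message is the corresponding sum with the next variable left free.

After these levels, the challenges form points $\hat x,\hat y\in\FF^s$, and the true value is $\omega_i(z,\hat x,\hat y)(1-W_{i+1}(\hat x)W_{i+1}(\hat y))$. A message is now a polynomial $g$ of degree at most $s$. It assigns $\omega_i(z,\hat x,\hat y)(1-g(0)g(1))$ to the node and $g(\rho)$ to the child $\rho$. The honest message is $W_{i+1}(\hat x+X(\hat y-\hat x))$. The child $\rho$ starts the next phase with the point $\hat x+\rho(\hat y-\hat x)$.

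Property (a) holds by construction. A false message differs from the honest polynomial, so it is right about at most $s$ children, and the error is at most $s/|\FF|\le1/(4r)$.

The true value of a leaf is $W_d(z)$, for a point $z$ determined by the name of the leaf. It is a sum with one term for each input bit, so it can be computed in one pass. Neither $z$ nor the key depends on the wiring. After the stream, the verifier evaluates $\omega_i$ by summing over all Boolean triples, in space $\polylog(N)$. So $r$, $|H|$, $b$, $\mu$ and $v_0$ are all $\polylog(N)$, and Theorem~\ref{thm:main} applies. Every true value and every honest message can be computed in time polynomial in $d$ and $2^s$ from the gate values and the wiring. For NC this is polynomial in $N$. \qed
\end{document}
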